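\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbT}{\mathbb T}
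\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bM}{\mathbf M}
\newcommand{\bc}{\mathbf c}
\newcommand{\bj}{\mathbf j}

\begin{document}

\title{Unbalanced partition relations up to the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E02, 03E35; Secondary 03E55}
\keywords{partition relations, forcing, mixed supports, generic ultrafilters}

\begin{abstract}
From measurable cardinals we force $\kappa\to(\kappa,\alpha)^2$, for all
countable $\alpha$, at successor cardinals $\kappa\le2^{\aleph_0}$. For
example, $\omega_2\to(\omega_2,\alpha)^2$ is consistent with
$2^{\aleph_0}=\aleph_2$ and also with an arbitrarily large continuum. The
relation can hold at all of $\aleph_2,\aleph_4,\aleph_6,\dots$ while the
continuum lies above them. The same is proved up to $2^\lambda$, for any
$\lambda=\lambda^{<\lambda}$, with all $\alpha<\lambda^+$ and fewer than
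$\lambda$ colours. Both bounds are optimal.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent\S0\quad Introduction.

\smallskip\noindent\S1\quad A criterion for unbalanced partition relations.
\begin{quote}
[The relation follows if a suitable ultrafilter on $\kappa$ is added by a
forcing with a complete pure part and a Cohen apure part.]
\end{quote}

\noindent\S2\quad The forcing.
\begin{quote}
[We add $\mu$ Cohen subsets of $\lambda$ and turn each member of a set
$\Theta$ of measurable cardinals into a successor, with a separate size of
support for each member. We then verify the assumptions of \S1.]
\end{quote}

\noindent\S3\quad Simultaneous partition relations.
\begin{quote}
[The main theorem, some instances, and its limits.]
\end{quote}

\section{Introduction}

We start from an old question on the theorem
$\kappa\to(\kappa,\omega+1)^2$, proved by Erd\H os and Rado \cite{ER56} for
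every regular uncountable $\kappa$: when can $\omega+1$ be increased? At
$\kappa=(2^{\aleph_0})^+$ it can be replaced by $\omega_1$. For
$\kappa\le2^{\aleph_0}$ Sierpi\'nski's colouring excludes $\omega_1$, and
Hajnal \cite{Ha60} showed that CH gives
$\omega_1\not\to(\omega_1,\omega+2)^2$. Erd\H os and Hajnal \cite{EH71} asked
whether $2^{\aleph_0}\not\to(2^{\aleph_0},\omega+2)^2$ is provable outright.

It is not, if the continuum is allowed to be weakly inaccessible. Kunen proved
$\kappa\to(\kappa,\alpha)^2$ for all $\alpha<\omega_1$ when $\kappa$ is
real-valued measurable; see also Laver \cite{La78}. Todor\v cevi\'c
\cite{To86} obtained this relation by adding weakly compact many Cohen reals,
and Raghavan and Todor\v cevi\'c \cite{RT18} obtained it for the bounding
number from a large cardinal. At the other end, it is consistent for
$\kappa=\aleph_1$, by \cite{To83}.

For the successor cardinals in between, the familiar models give the negative
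relation. Laver \cite{La75} derived $\omega_2\not\to(\omega_2,\omega+2)^2$ from
$\mathrm{MA}+2^{\aleph_0}=\aleph_2$. By \cite{RT18}, if $\tau<2^{\aleph_0}$ then
a $\tau^+$-Souslin tree gives $\tau^+\not\to(\tau^+,\omega+2)^2$. So we are led
to:

\begin{problem}\label{prob}
1) Is $\omega_2\to(\omega_2,\omega+2)^2$ consistent with
$2^{\aleph_0}=\aleph_2$? With larger values of the continuum?

2) Can $\kappa\to(\kappa,\omega+2)^2$ hold for infinitely many successor
cardinals $\kappa<2^{\aleph_0}$ at once?

3) What happens up to $2^\lambda$, for uncountable $\lambda$, with $\lambda+2$
in place of $\omega+2$?
\end{problem}

Theorem \ref{main} gives positive answers, relative to measurable cardinals,
with every ordinal below $\lambda^+$ in place of $\lambda+2$. The closest
earlier work is \cite{To86}, which uses a weaker large cardinal. We have not
been able to consult that paper, and we claim no priority for the single
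instance $\kappa=2^{\aleph_0}$ should it be covered there. We know of no
earlier answer to the rest of Problem \ref{prob}.

The method is adapted from Shelah \cite{Sh918}. He makes $2^\lambda$ large by
one forcing with many sizes of support. At each relevant cardinal its order
splits into a complete \emph{pure} part and an \emph{apure} part with a chain
condition. Points are chosen along a pure chain. Each comes with an apure
condition that would give it the desired colour, and the generic set is left to
satisfy enough of these conditions. The outcome there is a half-graph relation
at many cardinals, with both goals smaller than the cardinal being coloured.

Here we need a set of full size in the first colour, and a complete graph in
the others. So we apply the pure/apure analysis to a forcing that adds an
ultrafilter on $\kappa$. If no colour other than $0$ is persistently available,
we split the pure part along a binary tree, as in Silver's argument that
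complete forcing adds no branches \cite{Si71}. One point from each of $\kappa$
branches gives a set homogeneous in colour $0$; this is where
$\kappa\le2^\lambda$ is used. Otherwise we build blocks of points along pure
chains and select one point from each block, in the spirit of \cite{BH73}.

The splitting needs the pure part to remain complete after $\kappa$ Cohen sets
have been added. For that reason the pure coordinates of our forcing are
\emph{names} for collapsing conditions. This device is Mitchell's \cite{Mi72},
and its analysis through a product is Abraham's \cite{Ab83}. With one
measurable cardinal $\kappa$ and $2^\lambda=\kappa$, our forcing is a version of
Mitchell's.

\begin{definition}
$\kappa\to(\kappa,(\xi)_\sigma)^2$ means that for every
$\bc:[\kappa]^2\to1+\sigma$, either $\bc$ is constantly $0$ on the pairs from a
set of order type $\kappa$, or for some $\iota\ne0$ it is constantly $\iota$ on
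the pairs from a set of order type $\xi$. For $\sigma=1$ we write
$\kappa\to(\kappa,\xi)^2$.
\end{definition}

\begin{notation}
1) In a forcing notion, $p\le q$ means that $q$ is stronger. A forcing notion
is \emph{$\theta$-complete} if increasing sequences of length $<\theta$ have
upper bounds.

2) Throughout, $\lambda=\lambda^{<\lambda}$ is infinite; the case
$\lambda=\aleph_0$ is the main one. For a set $X$, $\bbA_X$ consists of the
partial functions from $X$ to $2$ of size $<\lambda$, ordered by inclusion. It
is $\lambda$-complete and $\lambda^+$-c.c.

3) \emph{Easton's lemma} is the following standard fact. Let $\theta$ be
regular uncountable, $\bbP$ be $\theta$-c.c.\ and $\bbT$ be $\theta$-complete.
Then every sequence of members of $\bV$ of length $<\theta$ in
$\bV^{\bbP\times\bbT}$ lies in $\bV^{\bbP}$. In particular $\theta$ remains a
regular cardinal.
\end{notation}

\section{A criterion for unbalanced partition relations}

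\begin{discussion}
The criterion involves two universes. In $\bV_1$ the pure part $\bbR$ is
complete. The colouring lives in a Cohen extension $\bV_2$ of $\bV_1$, where
this completeness may be lost. A reader interested only in $\kappa=2^\lambda$
may take $\bV_1=\bV_2$. Clause (e) below says that distinct points behave like
mutually generic copies of the apure part.
\end{discussion}

\begin{definition}\label{frame}
We call $(\bV_1,\bV_2,J,\bbR,\dot D)$ a \emph{$(\lambda,\kappa)$-frame} when:
\begin{enumerate}
\item[(a)] $\bV_2=\bV_1[K]$, where $K$ is generic over $\bV_1$ for
$\bbK=\bbA_I$, for some set $I$ (possibly empty);
\item[(b)] in $\bV_1$ we have
$\lambda=\lambda^{<\lambda}<\kappa=\cf(\kappa)\le2^\lambda$;
\item[(c)] in $\bV_1$, $J$ is a set and $\bbR$ is a $\lambda^+$-complete quasi
order; we put $\bbS=\bbA_J\times\bbR$;
\item[(d)] $\dot D\in\bV_2$ is an $\bbS$-name, forced over $\bV_2$ to be an
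ultrafilter of $\mathcal P(\kappa)^{\bV_2}$ which contains the co-bounded sets
and is closed under intersections of sequences from $\bV_2$ of length
$<\kappa$.
\end{enumerate}
For $p\in\bbS$, call $X\in\mathcal P(\kappa)^{\bV_2}$ \emph{$p$-large} if
$p\Vdash X\in\dot D$, and \emph{$p$-small} if its complement is $p$-large. The
last demand is:
\begin{enumerate}
\item[(e)] in $\bV_2$, suppose that $|w|<\lambda$, that $(a_i,t_i)\in\bbS$,
$b_{\varepsilon,i}\in\bbA_J$ and $E_\varepsilon\subseteq\kappa$ for $i\in w$,
$\varepsilon<\lambda$, and that for each $i$:
\begin{enumerate}
\item[$\bullet_1$] the conditions $a_i$ and $b_{\varepsilon,i}$
$(\varepsilon<\lambda)$ have pairwise disjoint domains,
\item[$\bullet_2$] $E_\varepsilon$ is $(a_i\cup b_{\varepsilon,i},t_i)$-large
for every $\varepsilon$.
\end{enumerate}
Then there are $(a_i,t_i)$-large sets $Z_i$ such that, whenever the points
$x_i\in Z_i$ $(i\in w)$ are pairwise distinct, some $E_\varepsilon$ contains
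all of them.
\end{enumerate}
\end{definition}

For each $p$ the $p$-large sets form a proper $\kappa$-complete filter in
$\bV_2$, and this filter grows with $p$. The next observation is the argument
behind Easton's lemma.

\begin{observation}\label{capture}
In $\bV_1$, let $\bbE$ be $\lambda^+$-complete.

1) Let $\bbP$ be $\lambda^+$-c.c., let $e\in\bbE$, and let $\dot\cI$ be a
$\bbP$-name of an open subset of $\bbE$ which is dense above $e$. Then
$\Vdash_{\bbP}e'\in\dot\cI$ for some $e'\ge e$.

2) Let $\Phi\in\bV_2$ assign a dense open subset of $\bbE$ to each sequence in
$({}^{\delta>}\bbE)^{\bV_1}$. Then there is
$\bar e=\langle e_j:j<\delta\rangle\in\bV_1$ with
$e_j\in\Phi(\bar e\rest j)$ for all $j<\delta$.
\end{observation}

\begin{proof}
1) For as long as possible, choose $p_i$ incompatible with the earlier ones,
and $e_i$ above $e$ and the earlier ones, with $p_i\Vdash e_i\in\dot\cI$. The
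process stops before $\lambda^+$, and then the $p_i$ form a maximal antichain.
Let $e'$ bound the $e_i$.

2) Take a condition in $K$ which forces that a name for $\Phi$ has the stated
property. In $\bV_1$, choose the $e_j$ recursively by part (1), applied to
$\bbK$ above this condition.
\end{proof}

\begin{claim}\label{criterion}
If $(\bV_1,\bV_2,J,\bbR,\dot D)$ is a $(\lambda,\kappa)$-frame, then
$\kappa\to(\kappa,(\xi)_\sigma)^2$ holds in $\bV_2$ for all $\xi<\lambda^+$ and
$\sigma<\lambda$.
\end{claim}

\begin{proof}
We work in $\bV_2$ unless we say otherwise. Fix $\bc:[\kappa]^2\to1+\sigma$
with no homogeneous set of size $\kappa$ in colour $0$. Let
$\cU=([J]^{\le\lambda})^{\bV_1}$. As $\bbK$ is $\lambda^+$-c.c., every subset
of $J$ of size $\le\lambda$ is contained in a member of $\cU$. As $\bbK$ adds no
sequences of length $<\lambda$, $\bbS$ is $\lambda$-complete.

For $x<\kappa$ let $E_\iota(x)=\{y:x<y<\kappa,\ \bc\{x,y\}=\iota\}$. For
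$\iota\ne0$, $u\in\cU$, $a\in\bbA_u$ and $t\in\bbR$ let
\[
N_\iota(a,t,u)=\{x<\kappa: E_\iota(x)\text{ is $(a\cup b,s)$-large for some }
b\in\bbA_{J\setminus u}\text{ and }s\ge t\}.
\]
For $p,(a,t)\in\bbS$, write $p\prec_\iota(a,t)$ if $N_\iota(a,s,u)$ is
$p$-large whenever $s\ge t$ and $\dom(a)\subseteq u\in\cU$. From the
definitions:

\begin{enumerate}
\item[$\circledast_1$] (a) $N_\iota(a,t,u)$ decreases when $t$ or $u$ is
increased, and increases when $a$ is extended inside $\bbA_u$;
\item[] (b) hence, if $p\prec_\iota q$, $p\le p'$ and $q\le q'$, then
$p'\prec_\iota q'$.
\end{enumerate}

The assumption on colour $0$ is used only for the next step.

\begin{enumerate}
\item[$\circledast_2$] For every $q\in\bbS$ there are $\iota\ne0$ and
$p_0,p_1\ge q$ with $p_0\prec_\iota p_1$.
\end{enumerate}

Suppose that $q=(a_*,t_*)$ is a counterexample. For $t\ge t_*$ let
\[
M(t)=\{x<\kappa:E_0(x)\text{ is not $(a_*,t)$-large}\};
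\]
this set decreases when $t$ is increased. Fix $\bbK$-names for $\bc$ and
$\dot D$. Some member of $K$ forces that clause (d) holds, that $\bc$ is a
colouring and that $q$ is a counterexample. Replace $\bbK$ by its part above
that condition.

In $\odot_{2.1}$--$\odot_{2.3}$ we work in $\bV_1$, and ``forced'' means forced
by $\bbK$. Let $\bbE$ be the set of triples $(t_0,t_1,u)$ with
$t_0,t_1\ge t_*$ and $\dom(a_*)\subseteq u\in\cU$. Under the coordinatewise
order it is $\lambda^+$-complete.

\begin{enumerate}
\item[$\odot_{2.1}$] If $e=(t_0,t_1,u)\in\bbE$, $\iota\ne0$ and
$a_*\subseteq a\in\bbA_u$, then for some $(s_0,s_1,v)\ge e$ it is forced that
$N_\iota(a,s_1,v)$ is $(a_*,s_0)$-small.
\end{enumerate}

To see this, let $K'\times H$ be generic for $\bbK\times\bbA_J$ with
$a_*\in H$. Let $\cI$ be the set of $(s_0,s_1,v)\ge e$ such that, for some
$b\in H$, the set $N_\iota(a,s_1,v)$ is $(b,s_0)$-small in $\bV_1[K']$. It is
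open by $\circledast_1$(a).

It is also dense above $e$. Indeed, let $(s_0,s_1,v)\ge e$ and
$b\supseteq a_*$. Since $(b,s_0)\not\prec_\iota(a,s_1)$, there are
$s_1'\ge s_1$ and $v'\supseteq v$ such that $N_\iota(a,s_1',v')$ is not
$(b,s_0)$-large. So this set is $(b',s_0')$-small for some
$(b',s_0')\ge(b,s_0)$. As $b$ was arbitrary, such a $b'$ can be found in $H$.

By \ref{capture}(1), one triple $(s_0,s_1,v)$ belongs to $\cI$ for every
$K'\times H$ as above. Then every filter on $\bbS$ which is generic over
$\bV_1[K']$ and contains $(a_*,s_0)$ contains a condition forcing
$N_\iota(a,s_1,v)\notin\dot D$. This proves $\odot_{2.1}$.

\begin{enumerate}
\item[$\odot_{2.2}$] If $t_0,t_1\ge t_*$, then for some $s_0\ge t_0$ and
$s_1\ge t_1$ it is forced that $M(s_1)$ is $(a_*,s_0)$-small.
\end{enumerate}

Choose an increasing sequence
$\langle(s_0^\varepsilon,s_1^\varepsilon,v_\varepsilon):
\varepsilon\le\lambda\rangle$ in $\bbE$, starting with $(t_0,t_1,\dom(a_*))$ and
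with $\langle v_\varepsilon:\varepsilon\le\lambda\rangle$ continuous. To pass
from $\varepsilon$ to $\varepsilon+1$, apply $\odot_{2.1}$ in turn to all pairs
$(\iota,a)$ with $\iota\ne0$ and $a_*\subseteq a\in\bbA_{v_\varepsilon}$; there
are at most $\lambda$ of them. Let $(s_0,s_1,v)$ be the last triple. Every
$a\in\bbA_v$ lies in some $\bbA_{v_\varepsilon}$ with $\varepsilon<\lambda$. So
it is forced that
\[
\bigcup\{N_\iota(a,s_1,v):\iota\ne0,\ a_*\subseteq a\in\bbA_v\}
\]
is $(a_*,s_0)$-small.

This union contains $M(s_1)$. For let $x\in M(s_1)$. The sets $E_\iota(x)$
partition a co-bounded set into fewer than $\kappa$ pieces. Hence $E_\iota(x)$
is $(a',s)$-large for some $\iota\ne0$ and some $(a',s)\ge(a_*,s_1)$. Then
$x\in N_\iota(a'\rest v,s_1,v)$. This proves $\odot_{2.2}$.

Applying $\odot_{2.2}$ twice at each node, and taking upper bounds at limits, we
get:

\begin{enumerate}
\item[$\odot_{2.3}$] There are $t_\eta\ge t_*$ for
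$\eta\in({}^{\lambda\ge}2)^{\bV_1}$, increasing along branches, such that for
$\eta\in{}^{\lambda>}2$ and $\ell<2$ it is forced that
$M(t_{\eta^\frown\langle1-\ell\rangle})$ is
$(a_*,t_{\eta^\frown\langle\ell\rangle})$-small.
\end{enumerate}

By clause (b) there are distinct $\eta_i\in({}^\lambda2)^{\bV_1}$ for
$i<\kappa$. Return to $\bV_2$. By induction on $i<\kappa$ choose $x_i$ such that
\begin{enumerate}
\item[(i)] $x_i\notin
M(t_{(\eta_i\rest\varepsilon)^\frown\langle1-\eta_i(\varepsilon)\rangle})$ for
all $\varepsilon<\lambda$;
\item[(ii)] $x_i\in E_0(x_j)$ for all $j<i$.
\end{enumerate}
Each demand in (i) holds on an $(a_*,t_{\eta_i})$-large set, by $\odot_{2.3}$.
So does each demand in (ii): if $\varepsilon$ is the first place where $\eta_j$
and $\eta_i$ differ, then (i) for $j$ gives
$x_j\notin M(t_{\eta_i\rest(\varepsilon+1)})$. There are fewer than $\kappa$
demands, so $x_i$ exists. Now $\{x_i:i<\kappa\}$ is homogeneous in colour $0$, a
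contradiction. This proves $\circledast_2$.

\begin{enumerate}
\item[$\circledast_3$] There are $\iota\ne0$ and conditions
$p_\nu=(a_\nu,t_\nu)$ for $\nu<\xi$ such that $p_\nu\prec_\iota p_{\nu'}$
whenever $\nu<\nu'$.
\end{enumerate}

For $\iota\ne0$, consider the open set of conditions with no $\prec_\iota$-pair
above them. By $\circledast_2$ these $\sigma$ sets have empty intersection. As
$\bbS$ is $\lambda$-complete, one of them is not dense. So fix $\iota$ and
$q_*$ such that there is a $\prec_\iota$-pair above every $q\ge q_*$.

We show by induction on $\xi<\lambda^+$ that a sequence as in $\circledast_3$
exists above each $q\ge q_*$. This is trivial for $\xi\le1$. Otherwise write
$\xi=\sum_{\varepsilon<\lambda}\xi_\varepsilon$ with all
$\xi_\varepsilon<\xi$, allowing zero summands. Choose an increasing sequence
$\langle q_\varepsilon:\varepsilon<\lambda\rangle$ with $q_0=q$, and conditions
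$r_\varepsilon\ge q_\varepsilon$, such that
$r_\varepsilon\prec_\iota q_{\varepsilon+1}$. Above each $r_\varepsilon$ take a
sequence of length $\xi_\varepsilon$, and concatenate. By $\circledast_1$(b)
the result is as required.

From now on $\iota$ and the $p_\nu$ are fixed, and we drop the subscript
$\iota$. Let $\delta=\lambda\cdot\xi$ and
$B_\nu=[\lambda\cdot\nu,\lambda\cdot\nu+\lambda)$. For $i<\delta$ let $\nu(i)$
be the $\nu$ with $i\in B_\nu$.

\begin{enumerate}
\item[$\circledast_4$] There is an increasing sequence
$\langle x_i:i<\delta\rangle$ in $\kappa$ such that for every $\nu<\xi$ and
$F\in[\delta\setminus B_\nu]^{<\lambda}$, some $j\in B_\nu$ satisfies
$\bc\{x_j,x_i\}=\iota$ for all $i\in F$.
\end{enumerate}

Fix the following objects in $\bV_1$.
\begin{itemize}
\item Sets $F_i\in[\delta\setminus B_{\nu(i)}]^{<\lambda}$, for $i<\delta$, such
that $B_{\nu,F}=\{i\in B_\nu:F_i=F\}$ has size $\lambda$ for all $\nu,F$ as in
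$\circledast_4$.
\item A function $\mathrm{ub}$ which gives an upper bound to each increasing
sequence in $\bbR$ of length $<\lambda^+$ that belongs to $\bV_1$.
\item The set $\bbE'$ of functions $e:\delta\times\bbR\to\bbR$ with
$e(i,t)\ge t$ for all $i,t$, ordered pointwise. It is $\lambda^+$-complete in
$\bV_1$.
\end{itemize}
Write $j\lhd i$ if $\nu(j)<\nu(i)$ and either $i\in F_j$ or $j\in F_i$.

We describe a recursion in $\bV_2$ which is driven by a sequence
$\bar e\in\bV_1$ of members of $\bbE'$. All other choices are made by a fixed
well-ordering. Stage $j<\delta$ starts with conditions $s_i^j\in\bbR$, for
$i<\delta$. It produces $x_j$, the conditions $s_i^{j+1}$, and
$b_{j,i}\in\bbA_J$ for $j\lhd i$. The demands are:

\begin{enumerate}
\item[$(\alpha)$] $s_i^0=t_{\nu(i)}$, the sequence $\langle s_i^j\rangle_j$ is
increasing, and $s_i^j=\mathrm{ub}(\langle s_i^l:l<j\rangle)$ for limit $j$.
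\item[$(\beta)$] If $j\lhd i$ and $i\in F_j$, then $s_i^{j+1}=e_j(i,s_i^j)$. If
$j\lhd i$ fails, then $s_i^{j+1}=s_i^j$.
\item[$(\gamma)$] For each $i$, the conditions $a_{\nu(i)}$ and $b_{j,i}$
$(j\lhd i)$ have pairwise disjoint domains. If $j\lhd i$, then $E(x_j)$ is
$(a_{\nu(i)}\cup b_{j,i},s_i^{j+1})$-large.
\item[$(\delta)$] On reaching $j=\lambda\cdot\nu+\lambda$, for each
$F\in[\delta\setminus B_\nu]^{<\lambda}$ we apply \ref{frame}(e) with
$w=F\setminus j$. We use the conditions $(a_{\nu(i)},s_i^j)$ for $i\in w$, and
the sets $E(x_l)$ and conditions $b_{l,i}$ for $l\in B_{\nu,F}$. This is
legitimate by $(\gamma)$. Call the resulting sets $Z_{\nu,F,i}$.
\item[$(\varepsilon)$] $x_j\in Y_j$, where $Y_j$ is the set of $x$ such that
$x>x_l$ for all $l<j$, $x\in E(x_l)$ for all $l\in F_j\cap j$, and
$x\in Z_{\nu,F,j}$ whenever $\nu<\nu(j)$ and
$j\in F\in[\delta\setminus B_\nu]^{<\lambda}$.
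\end{enumerate}

At a limit $j$ we must check that $\langle s_i^l:l<j\rangle\in\bV_1$. The value
$s_i^{l+1}$ is dictated by $(\beta)$ unless $l\in F_i$. The sequence
$\langle s_i^{l+1}:l\in F_i\cap j\rangle$ has size $<\lambda$, so it belongs to
$\bV_1$. From it, $s_i^0$, $\bar e\rest j$ and $\mathrm{ub}$, the whole sequence
can be computed in $\bV_1$.

Now consider stage $j$. Choose $u\in\cU$ containing the domains of all the
$a_\nu$ and of all the $b_{l,i}$ with $l<j$. Call $e\in\bbE'$ \emph{acceptable}
if there is $x\in Y_j$ such that, for every $i$ with $j\lhd i$:
\begin{itemize}
\item if $i\in F_j$, then $E(x)$ is $(a_{\nu(i)}\cup b,e(i,s_i^j))$-large for
some $b\in\bbA_{J\setminus u}$;
\item if $i\notin F_j$, then $x\in N(a_{\nu(i)},s_i^j,u)$.
\end{itemize}
If $e_j$ is acceptable, then $x$ and the witnesses to these statements provide
$x_j$, the $b_{j,i}$ and the remaining $s_i^{j+1}$. So stage $j$ can be
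completed.

The acceptable functions form an open set. To see that it is dense, fix
$e\in\bbE'$ and put
\[
r=\Bigl(a_{\nu(j)}\cup\bigcup\{b_{l,j}:l\in F_j\cap j\},\ s_j^j\Bigr).
\]
By $(\alpha)$ and $(\gamma)$, $r$ is a condition above $p_{\nu(j)}$. By
$(\gamma)$ and $(\delta)$, $Y_j$ is an intersection of at most $\lambda$ sets
that are $r$-large. If $j\lhd i$ then $r\prec p_{\nu(i)}$, so both
$N(a_{\nu(i)},e(i,s_i^j),u)$ and $N(a_{\nu(i)},s_i^j,u)$ are $r$-large. Take $x$
in $Y_j$ and in all these sets. For each $i\in F_j$ with $j\lhd i$, raise the
value $e(i,s_i^j)$ to an $s$ witnessing $x\in N(a_{\nu(i)},e(i,s_i^j),u)$. Fewer
than $\lambda$ values have been changed, so the new function is in $\bV_1$. It
is acceptable and above $e$.

Let $\Phi(\bar e\rest j)$ be the set of acceptable functions if $\bar e\rest j$
drives the recursion up to stage $j$, and let it be $\bbE'$ otherwise. By
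\ref{capture}(2), some $\bar e\in\bV_1$ drives the recursion to its end.

Given $\nu$ and $F$, clauses $(\delta)$ and $(\varepsilon)$ yield
$j\in B_{\nu,F}$ with $x_i\in E(x_j)$ for all $i\in F$ above $B_\nu$. (If there
is no such $i$, take any $j\in B_{\nu,F}$.) As $F_j=F$, clause $(\varepsilon)$
also gives $x_j\in E(x_i)$ for all $i\in F$ below $B_\nu$. This proves
$\circledast_4$.

Finally, list $\xi$ without repetitions as
$\langle\nu_\varepsilon:\varepsilon<|\xi|\rangle$. Choose
$j_\varepsilon\in B_{\nu_\varepsilon}$ recursively by $\circledast_4$, with
$F=\{j_\zeta:\zeta<\varepsilon\}$. The set
$\{x_{j_\varepsilon}:\varepsilon<|\xi|\}$ has order type $\xi$ and is
homogeneous in colour $\iota$.
\end{proof}

\section{The forcing}

Products of sets of cardinals below are cardinal products.

\begin{hypothesis}\label{hyp}
The parameter $\mathbf p=(\lambda,\mu,\Theta,\bar\tau)$ satisfies:
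\begin{enumerate}
\item[(a)] $\lambda=\lambda^{<\lambda}$, and $\Theta$ is a non-empty set of
measurable cardinals;
\item[(b)] $\bar\tau=\langle\tau_\kappa:\kappa\in\Theta\rangle$, where
$\tau_\kappa$ is regular and
$\lambda+\prod(\Theta\cap\kappa)<\tau_\kappa<\kappa$;
\item[(c)] $\mu=\mu^\lambda$, and either $\mu=\max\Theta$ or
$\mu>\prod\Theta$.
\end{enumerate}
\end{hypothesis}

In particular, $\kappa^+\le\tau_{\kappa'}$ whenever $\kappa<\kappa'$ are in
$\Theta$.

\begin{example}\label{ex}
1) $\lambda=\aleph_0$, $\Theta=\{\kappa\}$, $\tau_\kappa=\aleph_1$, and
$\mu=\mu^{\aleph_0}\ge\kappa$.

2) $\lambda=\aleph_0$, $\Theta=\{\kappa_0<\kappa_1<\cdots\}$ has order type
$\omega$, $\tau_{\kappa_0}=\aleph_1$, $\tau_{\kappa_{n+1}}=\kappa_n^+$, and
$\mu=\mu^{\aleph_0}>\prod\Theta$.
\end{example}

\begin{definition}\label{forcing}
1) For $\kappa\in\Theta$ and $\gamma\in[\tau_\kappa,\kappa)$, a
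\emph{$\gamma$-term} is a nice $\bbA_\gamma$-name for a subset of
$\tau_\kappa\times\gamma$ which is forced to be a function from an ordinal
$<\tau_\kappa$ into $\gamma$.

2) $\bbT$ is the set of functions $t$ such that:
\begin{enumerate}
\item[(a)] $\dom(t)\subseteq\bigcup_{\kappa\in\Theta}[\tau_\kappa,\kappa)$, and
$t(\gamma)$ is a $\gamma$-term for $\gamma\in\dom(t)$;
\item[(b)] $|\dom(t)\cap[\tau_\kappa,\kappa)|<\tau_\kappa$ for every
$\kappa\in\Theta$.
\end{enumerate}
It carries the \emph{pure} order: $t\le^{\rm pr}s$ iff
$\dom(t)\subseteq\dom(s)$ and
$\Vdash_{\bbA_\gamma}t(\gamma)\subseteq s(\gamma)$ for all $\gamma\in\dom(t)$.

3) $\bbQ=\bbQ_{\mathbf p}$ is the set of pairs $(a,t)$ with $a\in\bbA_\mu$ and
$t\in\bbT$. We let $(a,t)\le(b,s)$ iff $a\subseteq b$,
$\dom(t)\subseteq\dom(s)$, and
$b\rest\gamma\Vdash_{\bbA_\gamma}t(\gamma)\subseteq s(\gamma)$ for all
$\gamma\in\dom(t)$.

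4) For $\kappa\in\Theta$, with the inherited orders:
\begin{align*}
\bbT_\kappa&=\{t\in\bbT:\dom(t)\subseteq[\tau_\kappa,\kappa)\},&
\bbT_{>\kappa}&=\{t\in\bbT:\dom(t)\cap\kappa=\emptyset\},\\
\bbP_\kappa&=\{(a,t)\in\bbQ:\dom(t)\subseteq\kappa\},&
\bbP'_\kappa&=\{(a,t)\in\bbP_\kappa:\dom(a)\subseteq\kappa\}.
\end{align*}
So $\bbP_\kappa\cong\bbP'_\kappa\times\bbA_{\mu\setminus\kappa}$.
\end{definition}

\begin{claim}\label{basic}
1) $\bbT$ is the full product of the $\bbT_\kappa$. Each $\bbT_\kappa$ has size
$\kappa$, is $\tau_\kappa$-complete and is $\kappa$-Knaster.

2) If $(a,t)\le(b,s)$, then there is $s'$ with $t\le^{\rm pr}s'$ and
$(b,s)\le(b,s')\le(b,s)$.

3) The natural maps from $\bbA_\mu\times\bbT$ and from
$\bbP_\kappa\times\bbT_{>\kappa}$ onto $\bbQ$ are projections. So are those from
$\bbA_\mu\times\prod_{\kappa'\le\kappa}\bbT_{\kappa'}$ onto $\bbP_\kappa$, and
from $\bbA_\kappa\times\prod_{\kappa'\le\kappa}\bbT_{\kappa'}$ onto
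$\bbP'_\kappa$.

4) $\bbP_\kappa$ is $\kappa$-c.c.
\end{claim}

\begin{proof}
1) For completeness, take at each coordinate a name for the union; note that
$\tau_\kappa>\lambda$ stays regular after forcing with $\bbA_\gamma$. For each
$\gamma<\kappa$ there are fewer than $\kappa$ $\gamma$-terms, and $\kappa$ is
inaccessible. This gives the size and, by the $\Delta$-system lemma, the
Knaster property.

2) For $\gamma\in\dom(t)$, let $s'(\gamma)$ be a term which equals $s(\gamma)$
if $b\rest\gamma$ is in the generic set, and equals $t(\gamma)$ otherwise. For
$\gamma\in\dom(s)\setminus\dom(t)$ let $s'(\gamma)=s(\gamma)$.

3) The maps preserve the order, and part (2) gives the lifting property.

4) Both $\bbA_\mu$ and $\bbT_\kappa$ are $\kappa$-Knaster, and
$\prod_{\kappa'<\kappa}\bbT_{\kappa'}$ has size $<\tau_\kappa$. Now use part
(3).
\end{proof}

Let $G\subseteq\bbQ$ be generic over $\bV$, and let $g:\mu\to2$ be the union of
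its first coordinates. By \ref{basic}(3), $g$ is $\bbA_\mu$-generic,
$G_\kappa=G\cap\bbP_\kappa$ is $\bbP_\kappa$-generic and
$G'_\kappa=G\cap\bbP'_\kappa$ is $\bbP'_\kappa$-generic.

\begin{conclusion}\label{card}
Let $\kappa\in\Theta$.
\begin{enumerate}
\item[(a)] Every $\lambda$-sequence of members of $\bV$ in $\bV[G]$ lies in
$\bV[g]$. Every such sequence in $\bV[G'_\kappa]$ lies in $\bV[g\rest\kappa]$.
No sequences of length $<\lambda$ are added.
\item[(b)] Every $\kappa$-sequence of ordinals in $\bV[G]$ lies in
$\bV[G_\kappa]$, and $\kappa$ remains a regular cardinal.
\item[(c)] Let $\theta>\lambda+\prod(\Theta\cap\theta)$ be regular and outside
all the intervals $(\tau_{\kappa'},\kappa']$ with $\kappa'\in\Theta$. Then
$\theta$ remains a regular cardinal.
\item[(d)] In $\bV[G]$ we have $\kappa=\tau_\kappa^+$ and $2^\lambda=\mu$.
\end{enumerate}
\end{conclusion}

\begin{proof}
Clauses (a)--(c) follow from \ref{basic}(3) and Easton's lemma. For (a), $\bbT$
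and its subproducts are $\lambda^+$-complete. For (b), $\bbP_\kappa$ is
$\kappa$-c.c.\ and $\bbT_{>\kappa}$ is $\kappa^+$-complete. For (c),
$\prod_{\kappa'<\theta}\bbT_{\kappa'}$ has size $<\theta$, so its product with
$\bbA_\mu$ is $\theta$-c.c., while the remaining factors are $\theta$-complete.

For (d), coordinate $\gamma\in[\tau_\kappa,\kappa)$ adds a map from
$\tau_\kappa$ onto $\gamma$, and $\tau_\kappa$ is preserved by (c). The subsets
of $\lambda$ are those of $\bV[g]$, where $2^\lambda=\mu$. Lastly, $\mu$ remains
a cardinal by (b), (c) and \ref{hyp}(c).
\end{proof}

\begin{claim}\label{isframe}
Let $\kappa\in\Theta$, $\bV_1=\bV[G'_\kappa]$ and $\bV_2=\bV[G_\kappa]$. Then
$(\bV_1,\bV_2,J,\bbR,\dot D)$ is a $(\lambda,\kappa)$-frame for some $J$, $\bbR$
and $\dot D$.
\end{claim}

\begin{proof}
In $\bV$, let $\bj:\bV\to\bM$ be the ultrapower embedding by a normal
ultrafilter on $\kappa$; so ${}^\kappa\bM\subseteq\bM$. Put
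\[
J=\bj(\mu)\setminus\bj''\mu,\qquad
\bbR=\{t\in\bj(\bbT_\kappa):\dom(t)\cap\kappa=\emptyset\}.
\]
In $\bV_1$, let $t\le_{\bbR}s$ iff $(d,t)\le(d,s)$ holds in $\bj(\bbP_\kappa)$
for some $d\in\bbA_\kappa$ with $d\subseteq g$. This is a quasi order which
extends the pure order. We check the clauses of Definition \ref{frame}.

\smallskip\noindent\underline{Clauses (a), (b)}: Take $I=\mu\setminus\kappa$ and
use \ref{card}. Note that $g\rest\kappa$ adds $\kappa$ subsets of $\lambda$.

\smallskip\noindent\underline{Clause (c)}: Let
$\langle t_i:i<\zeta\rangle\in\bV_1$ be $\le_{\bbR}$-increasing, with
$\zeta<\lambda^+$. By \ref{card}(a) it has an $\bbA_\kappa$-name
$\langle\dot t_i:i<\zeta\rangle$, which we may assume is forced to be
increasing. This name is given by at most $\lambda$ antichains, each of size at
most $\lambda$, labelled by members of $\bM$. So it belongs to $\bM$.

Define $s$ in $\bM$ as follows. Its domain is the union of the domains of all
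the labels, a set of size $<\tau_\kappa$. For $\gamma$ in this set,
$s(\gamma)$ is a $\gamma$-term for the union of the values of those
$\dot t_i(\gamma)$ which are defined. This makes sense because
$\gamma\ge\kappa$, so that the $\bbA_\gamma$-generic set determines every
$\dot t_i$. Then $s\in\bbR$, and any $d\subseteq g\rest\kappa$ forcing
$\dot t_i=t_i$ witnesses $t_i\le_{\bbR}s$.

\smallskip\noindent\underline{Clause (d)}: For $p=(a,t)\in\bbP_\kappa$ and
$(b,s)\in\bbS$ let
\[
p\oplus(b,s)=(\bj(a)\cup b,\ t\cup s).
\]
We have $\bj(a)=\bj''a$ and $\bj(t)=t$, and $\bM$ is closed under
$\kappa$-sequences. Hence the conditions of this form are exactly the members of
$\bj(\bbP_\kappa)$, and $\bj(p)=p\oplus(\emptyset,\emptyset)$.

Let $H\subseteq\bbS$ be generic over $\bV_2$. Let $G^*$ be the set of conditions
of $\bj(\bbP_\kappa)$ lying below $p\oplus q$ for some $p\in G_\kappa$ and
$q\in H$. It is a filter, since the witnesses $d$ for $\le_{\bbR}$ can be
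included in the first coordinate of $p$.

To see that $G^*$ is generic over $\bM$, let $\cI\in\bM$ be dense open in
$\bj(\bbP_\kappa)$ and let $(b,s)\in\bbS$. For any $p\in\bbP_\kappa$ there is
$p'\oplus(b',s')\in\cI$ above $p\oplus(b,s)$. Then $p\le p'$ and
$b\subseteq b'$. By \ref{basic}(2) in $\bM$, we may assume
$s\le^{\rm pr}s'$. The conditions $p'$ arising in this way form a dense set in
$\bV$, so one of them is in $G_\kappa$. Thus
\[
\{q\in\bbS: p'\oplus q\in\cI\text{ for some }p'\in G_\kappa\}
\]
is a dense set in $\bV_2$, and $H$ meets it. So $G^*$ meets $\cI$.

As $\bj''G_\kappa\subseteq G^*$, the embedding extends to
$\bj:\bV_2\to\bM[G^*]$. Let $\dot D$ name
\[
D=\{X\in\mathcal P(\kappa)^{\bV_2}:\kappa\in\bj(X)\}.
\]
Since $\kappa$ is the critical point of $\bj$, clause (d) holds.

\smallskip\noindent\underline{Clause (e)}: Let $w$, $(a_i,t_i)$,
$b_{\varepsilon,i}$ and $E_\varepsilon$ be given; we may assume that $w$ is an
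ordinal. By \ref{card}(a), the array $\bar b=\langle b_{\varepsilon,i}\rangle$
lies in $\bV[g]$. By the $\lambda^+$-c.c.\ there are $v\subseteq\mu$ and
$u\subseteq J$ in $\bV$, both of size $\le\lambda$, such that
$\bar b\in\bV[g\rest v]$ and all $b_{\varepsilon,i}$ belong to $\bbA_u$.

In $\bV$, choose for each $\zeta\in u$ a function $h_\zeta:\kappa\to\mu$ with
$\bj(h_\zeta)(\kappa)=\zeta$. Let $Z$ be the set of $x<\kappa$ such that the
ordinals $h_\zeta(x)$, for $\zeta\in u$, are pairwise distinct and lie outside
\[
v\cup\{h_\zeta(y):\zeta\in u,\ y<x\}.
\]
We have $\bj(u)=\bj''u$ and $\bj(v)=\bj''v$, and $u$ is disjoint from
$\bj''\mu$. Hence $\kappa\in\bj(Z)$. The map $(\zeta,x)\mapsto h_\zeta(x)$ is
one-to-one on $u\times Z$.

For $x\in Z$ and $b\in\bbA_u$, let $b^x\in\bbA_{\mu\setminus v}$ be the copy of
$b$ defined by $b^x(h_\zeta(x))=b(\zeta)$. The function $x\mapsto b^x$
represents $b$ in the ultrapower. So for $H$ and $D$ as above,
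\[
\{x\in Z:b^x\subseteq g\}\in D\iff b\subseteq\bj(g)\iff(b,\emptyset)\in H.
\tag{$*$}
\]
Put
\[
Z_i=\{x\in Z:\text{for all }\varepsilon<\lambda,\text{ if }
b_{\varepsilon,i}^x\subseteq g\text{ then }x\in E_\varepsilon\}.
\]
Suppose $(a_i,t_i)\in H$, and let $\varepsilon<\lambda$. If
$(b_{\varepsilon,i},\emptyset)\in H$, then $E_\varepsilon\in D$ by $\bullet_2$.
If not, then $\{x\in Z:b^x_{\varepsilon,i}\not\subseteq g\}\in D$ by $(*)$.
Intersecting over $\varepsilon$ gives $Z_i\in D$. So $Z_i$ is
$(a_i,t_i)$-large.

Finally, let $x_i\in Z_i$ $(i\in w)$ be pairwise distinct. The sequence
$\langle x_i:i\in w\rangle$ is in $\bV$, as $|w|<\lambda$. Let
$d_\varepsilon=\bigcup_{i\in w}b_{\varepsilon,i}^{x_i}$. Then
$\langle d_\varepsilon:\varepsilon<\lambda\rangle\in\bV[g\rest v]$. By
$\bullet_1$ and the choice of $Z$, the $d_\varepsilon$ are members of
$\bbA_{\mu\setminus v}$ with pairwise disjoint domains. So every member of
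$\bbA_{\mu\setminus v}$ is compatible with one of them. Since
$g\rest(\mu\setminus v)$ is generic over $\bV[g\rest v]$, some $d_\varepsilon$
is contained in $g$. For this $\varepsilon$ we have $x_i\in E_\varepsilon$ for
all $i\in w$.
\end{proof}

\section{Simultaneous partition relations}

\begin{theorem}[Main Theorem]\label{main}
Let $\mathbf p=(\lambda,\mu,\Theta,\bar\tau)$ satisfy Hypothesis \ref{hyp}.
Then $\bbQ_{\mathbf p}$ adds no sequences of length $<\lambda$. It preserves
$\mu$, the members of $\Theta$, each $\tau_\kappa$, and all cardinals
$\le\tau_{\min\Theta}$. It forces that $2^\lambda=\mu$ and that, for every
$\kappa\in\Theta$,
\[
\kappa=\tau_\kappa^+\qquad\text{and}\qquad
\kappa\to(\kappa,(\xi)_\sigma)^2\quad\text{for all }\xi<\lambda^+,\
\sigma<\lambda.
\]
\end{theorem}

\begin{proof}
The statements on cardinals are in \ref{card}. Let $\kappa\in\Theta$ and let
$\bc:[\kappa]^2\to1+\sigma$ be in $\bV[G]$. By \ref{card}(b),
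$\bc\in\bV[G_\kappa]$. By Claims \ref{isframe} and \ref{criterion}, $\bc$ has a
homogeneous set of the required colour and order type in $\bV[G_\kappa]$. The
same set works in $\bV[G]$.
\end{proof}

We can now answer Problem \ref{prob}.

\begin{conclusion}
Each of (a)--(c) is consistent relative to one measurable cardinal, and (d) is
consistent relative to infinitely many.
\begin{enumerate}
\item[(a)] $\omega_2\to(\omega_2,(\alpha)_n)^2$ for all $\alpha<\omega_1$ and
$n<\omega$, together with $2^{\aleph_0}=\aleph_2$, or together with
$2^{\aleph_0}$ as large as desired.
\item[(b)] $2^{\aleph_0}\to(2^{\aleph_0},(\alpha)_n)^2$ for all
$\alpha<\omega_1$ and $n<\omega$, where $2^{\aleph_0}=\tau^+$ for a prescribed
regular uncountable $\tau$ below the measurable cardinal.
\item[(c)] CH, $2^{\aleph_1}=\aleph_3$, and
$\omega_3\to(\omega_3,(\xi)_\omega)^2$ for all $\xi<\omega_2$.
\item[(d)] $2^{\aleph_0}>\aleph_\omega$ is as large as desired, and
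$\omega_{2k}\to(\omega_{2k},(\alpha)_n)^2$ for all $1\le k<\omega$,
$\alpha<\omega_1$ and $n<\omega$.
\end{enumerate}
\end{conclusion}

\begin{proof}
For (a) and (d) use Example \ref{ex}; in its second part $\kappa_k$ becomes
$\aleph_{2k+2}$. For (b) take $\lambda=\aleph_0$, $\Theta=\{\kappa\}$,
$\tau_\kappa=\tau$ and $\mu=\kappa$. For (c) start with CH, and take
$\lambda=\aleph_1$, $\Theta=\{\kappa\}$, $\tau_\kappa=\aleph_2$ and
$\mu=\kappa$.
\end{proof}

\begin{remark}
1) The bounds on $\xi$ and $\sigma$ cannot be raised for any
$\kappa\in(\lambda,2^\lambda]$. Sierpi\'nski's colouring gives
$\kappa\not\to(\lambda^+,\lambda^+)^2$. Colouring a pair from ${}^\lambda2$ by
its first difference uses $\lambda$ colours and has no homogeneous triple.

2) When $\mu=\kappa$, the demand $\tau_\kappa>\lambda$ is necessary, since
$2^\lambda=\lambda^+$ implies $\lambda^+\not\to(\lambda^+,\lambda+2)^2$ for
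regular $\lambda$, by \cite{Ha60}.

3) The proof does not treat two adjacent cardinals, because \ref{card}(b) uses
$\kappa^+\le\tau_{\kappa'}$ for $\kappa<\kappa'$ in $\Theta$. Nor does it
determine the consistency strength of the relations obtained.
\end{remark}

\end{document}
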